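\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\def\bR{\mathbb R}
\def\bC{\mathbb C}
\def\bZ{\mathbb Z}
\def\bT{\mathbb T}
\def\M{\mathcal M}
\def\ii{\mathrm i}

\title[WEIGHTED DESIGNS BELOW THE PARAMETER COUNT]{WEIGHTED DESIGNS BELOW THE PARAMETER COUNT IN THREE-DIMENSIONAL TWO-POINT HOMOGENEOUS SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least number of nodes in weighted $t$-designs, that is, in cubature formulas of degree $t$ with positive weights. A node on a $d$-dimensional space carries $d+1$ parameters. The dimension of the polynomial space divided by $d+1$ is therefore the classical benchmark for the number of nodes, and for a generic measure it cannot be improved.

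We prove that on the sphere $S^3$ and on the projective space $\bR P^3\approx SO(3)$ this benchmark is beaten by a constant factor in every sufficiently large degree (Theorem~2.1). The proof combines the Hopf fibration with a convexity argument for finite Blaschke products (Theorem~2.2) and with an auxiliary bound for $S^2$ (Theorem~2.3). It follows that high powers of a sum of four squares have Waring rank smaller than the generic rank by a constant factor (Corollary~3.1).
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Contents}

\noindent{\bf I. Main results}

\noindent 1. Weighted designs and the parameter count

\noindent 2. Statements of the main results

\noindent 3. Applications to sums of powers

\noindent{\bf II. Circle actions and Blaschke products}

\noindent 4. Preliminaries: Blaschke products and measures on the circle

\noindent 5. Proof of Theorem 2.2

\noindent 6. Proof of Corollary 2.1

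\noindent{\bf III. Planar formulas and designs on the two-dimensional sphere}

\noindent 7. Preliminaries: Local behavior of spherical polynomials

\noindent 8. Periodic formulas in the plane

\noindent 9. Proof of Theorems 2.3 and 2.1

\noindent 10. Additional remarks

References

\section*{I. Main results}

\section{Weighted designs and the parameter count}

In this section we fix the notation and describe what is known about the size of designs.

Let $Q$ be a compact connected two-point homogeneous space of dimension $d$, with invariant probability measure $\mu$. We write $\Pi_t(Q)$ for the space of real polynomials of degree at most $t$ on $Q$, taken in the standard Euclidean embedding. Only $S^2$, $S^3$ and $\bR P^3$ occur below. The elements of $\Pi_t(\bR P^3)$ are the even polynomials of degree at most $2t$ on $S^3$. We have
\begin{equation*}
\dim\Pi_t(S^2)=(t+1)^2,\qquad \dim\Pi_t(S^3)\sim\tfrac13t^3,\qquad \dim\Pi_t(\bR P^3)\sim\tfrac43t^3 .
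\end{equation*}

A \emph{weighted $t$-design} consists of nodes $y_1,\dots,y_N\in Q$ and weights $w_1,\dots,w_N>0$ such that
\begin{equation}\label{eq1.1}
\sum_{j=1}^N w_jP(y_j)=\int_QP\,d\mu,\qquad P\in\Pi_t(Q).
\end{equation}
Let $N(Q,t)$ be the least possible number of nodes. Ordinary $t$-designs are the case of equal weights.

The order of this quantity is $t^d$. The lower bound goes back to \cite{DGS}, and the upper bound holds even with equal weights \cite{BRV,EMO}. Skriganov \cite{Sk} proved that designs of this order, subject to a mild condition on their local structure, have quadratic discrepancies and sums of distances of the best possible order. The next question concerns the constant in front of $t^d$.

The standard prediction comes from counting parameters. The left side of \eqref{eq1.1} depends smoothly on $(d+1)N$ variables. If $(d+1)N<\dim\Pi_t(Q)$, the functionals of this form fill a null set in the dual of $\Pi_t(Q)$. So, if $\mu$ is replaced by $(1+p)\mu$, then for almost every small $p\in\Pi_t(Q)$ at least $\dim\Pi_t(Q)/(d+1)$ nodes are required. Following McLaren \cite{McL}, one introduces the \emph{efficiency}
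\begin{equation}\label{eq1.2}
E(Q,t)=\frac{\dim\Pi_t(Q)}{(d+1)\,N(Q,t)} .
\end{equation}
The value $1$ has been the target in the construction of cubature formulas since the papers \cite{Sob,McL}, and the formulas of high degree computed on $S^2$ are close to it \cite{LL,AB}. For equal weights the corresponding count has $d$ in place of $d+1$. It is the basis of the Hardin--Sloane conjecture for $S^2$ \cite{HS} and of the computations on $S^2$ and $S^3$ in \cite{Wom}; see \cite{XX} for recent progress.

The count is known to be beaten in individual degrees by exceptional configurations, such as the vertices of the $600$-cell. It is also beaten for flat tori and the related Chebyshev weights \cite{MP}. For the three spaces above and $t\to\infty$, the best published bounds known to us are those of product formulas:
\begin{equation}\label{eq1.3}
\left.
\begin{aligned}
N(S^2,t)&\le(t+1)(\lfloor t/2\rfloor+1),\\
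N(S^3,t)&\le(t+1)\,N(S^2,\lfloor t/2\rfloor),\\
N(\bR P^3,t)&\le(t+1)\,N(S^2,t).
\end{aligned}\right\}
\end{equation}
The last two are obtained by placing a regular $(t+1)$-gon on each Hopf circle over a design on $S^2$, see \cite{Ko,Ku,GP,Ok}. All three give the limiting efficiency $2/3$. This lifting preserves the limiting efficiency, so formulas attaining the count on $S^2$ would lift to formulas that merely attain it on $S^3$.

\section{Statements of the main results}

Our main result is that the parameter count does not give the true asymptotics on either of the two-point homogeneous spaces of dimension three. The count predicts $t^3/12=0.0833\ldots t^3$ nodes for $S^3$ and $t^3/3$ nodes for $\bR P^3$.

\begin{theorem}\label{thm2.1}
For all sufficiently large $t$ we have
\begin{equation}\label{eq2.1}
N(S^3,t)<0.082\,t^3,\qquad N(\bR P^3,t)<0.328\,t^3 .
\end{equation}
In particular, for $Q=S^3$ and $Q=\bR P^3$,
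\begin{equation}\label{eq2.2}
\liminf_{t\to\infty}E(Q,t)>1.016 .
\end{equation}
\end{theorem}

As far as we know, these are the first spheres or projective spaces of dimension $d\ge2$ for which the efficiency is shown to stay above a constant greater than one. For comparison, \eqref{eq1.3} gives the constants $0.125$ and $0.5$ in \eqref{eq2.1}. The weights in our designs are in general unequal, and we do not determine the exact asymptotics of $N(Q,t)$.

The gain comes from the following statement about arbitrary circle actions. Let the group $\bT=\{\zeta\in\bC:|\zeta|=1\}$ act continuously on a compact space $\M$ and preserve a probability measure $\mu$. Let
\begin{equation}\label{eq2.3}
V=\bigoplus_{|k|\le t}V_k,\qquad V_{-k}=\overline{V_k},\qquad f(\zeta y)=\zeta^kf(y)\quad\text{for } f\in V_k,
\end{equation}
be a finite-dimensional space of continuous complex functions on $\M$. The dimensions of the spaces $V_k$ are taken over $\bC$.

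\begin{theorem}\label{thm2.2}
Suppose that some formula with $m$ nodes and positive weights integrates $V_0$ exactly. Let the integers $0=k_0<k_1<\dots<k_s=t+1$ satisfy
\begin{equation}\label{eq2.4}
2k_i>t+k_{i-1},\qquad i=1,\dots,s.
\end{equation}
Then $V$ is integrated exactly by a formula with positive weights and at most
\begin{equation}\label{eq2.5}
k_1m+\sum_{i=1}^{s-1}(k_{i+1}-k_i)\dim V_{k_i}
\end{equation}
nodes, all lying on the orbits of the original nodes.
\end{theorem}

The choice $s=1$ gives the product formulas \eqref{eq1.3}. For the Hopf action the spaces $V_k$ with $k$ near $t$ are small, and other choices are better.

\begin{corollary}\label{cor2.1}
Fix $0<x\le1/2$ and put $\gamma(x)=\frac43x^2-\frac47x^3$. Then
\begin{align}
N(\bR P^3,t)&\le(1-x)\,t\,N(S^2,t)+\gamma(x)\,t^3+O(t^2),\label{eq2.6}\\
N(S^3,t)&\le(1-x)\,t\,N(S^2,\lfloor t/2\rfloor)+\tfrac14\gamma(x)\,t^3+O(t^2).\label{eq2.7}
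\end{align}
\end{corollary}

The saving here is linear in $x$, while the added term is quadratic. Thus the efficiency strictly increases in passing from $S^2$ to $S^3$ or $\bR P^3$. To exceed the value $1$ we need formulas on $S^2$ with fewer than about $0.359\,t^2$ nodes. The following auxiliary bound is enough.

\begin{theorem}\label{thm2.3}
We have
\begin{equation}\label{eq2.8}
\limsup_{t\to\infty}\frac{N(S^2,t)}{t^2}\le\frac{16\sqrt3}{25\pi}=0.35285\ldots
\end{equation}
\end{theorem}

Theorem~\ref{thm2.2} and Corollary~\ref{cor2.1} are proved in Sections~5 and~6. The classical tools used there are Szeg\H o quadrature \cite{JNT} and the Schur algorithm \cite{Sch}. Theorem~\ref{thm2.3} is obtained in Section~9 by transferring a periodic formula from the plane to the sphere. The transfer uses the topological argument of Bondarenko, Radchenko and Viazovska \cite{BRV}. As in the work of Xu and Xu \cite{XX} on equal weights, we apply it to a nearly exact configuration and derive the necessary sampling inequality from a local estimate involving a maximal function.

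\section{Applications to sums of powers}

Weighted designs in real projective spaces correspond to representations of powers of a sum of squares by powers of linear forms, see \cite{Rez,LV}. The \emph{Waring rank} of a form of degree $p$ is the least number of $p$-th powers of linear forms that sum to it. For large $t$ a generic complex form of degree $2t$ in four variables has rank $\lceil\frac14\binom{2t+3}{3}\rceil\sim t^3/3$, see \cite{AH}.

\begin{corollary}\label{cor3.1}
For all sufficiently large $t$ there are vectors $v_1,\dots,v_N\in\bR^4$, with $N<0.328\,t^3$, such that
\begin{equation}\label{eq3.1}
(x_1^2+x_2^2+x_3^2+x_4^2)^t=\sum_{j=1}^N(v_j\cdot x)^{2t}.
\end{equation}
Equivalently, for all sufficiently large even $p$ the space $\ell_2^4$ embeds isometrically in $\ell_p^N$ with $N<0.041\,p^3$.
\end{corollary}

\begin{proof}
The function $y\mapsto(x\cdot y)^{2t}$ belongs to $\Pi_t(\bR P^3)$. By rotation invariance its integral is $c_t|x|^{2t}$ with $c_t>0$. Take the design from Theorem~\ref{thm2.1}, represent its nodes by unit vectors $y_j$, and put $v_j=(w_j/c_t)^{1/(2t)}y_j$. The embedding is $x\mapsto(v_j\cdot x)_j$, with $p=2t$.
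\end{proof}

Flavi \cite{Fl} proved that powers of quadrics have subgeneric rank when the number of variables is large compared with the exponent. Corollary~\ref{cor3.1} concerns the opposite range, where the number of variables is fixed.

\section*{II. Circle actions and Blaschke products}

\section{Preliminaries: Blaschke products and measures on the circle}

A \emph{Blaschke product of degree $n\ge0$} is a function
\[
B(z)=c\prod_{j=1}^n\frac{z-\alpha_j}{1-\bar\alpha_jz},\qquad |c|=1,\quad|\alpha_j|<1 .
\]
These are exactly the rational functions of degree $n$ that are holomorphic in the closed unit disc and have modulus one on $\bT$. Products of degree $0$ are constants of modulus one. We write $[z^k]F$ for the $k$-th Taylor coefficient of $F$ at the origin.

Let $|c|<1$, let $q\ge1$ be an integer, and let $g$ be a Blaschke product. Then
\begin{equation}\label{eq4.1}
\frac{c+z^qg(z)}{1+\bar c\,z^qg(z)}=c+(1-|c|^2)\,z^qg(z)+O(z^{2q})
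\end{equation}
is a Blaschke product of degree $q+\deg g$, being the composition of $z^qg$ with an automorphism of the disc. This is a step of the Schur algorithm.

The next lemma is a standard form of Szeg\H o quadrature.

\begin{lemma}\label{lem4.1}
Let $B$ be a Blaschke product of degree $n\ge1$ with $B(0)=0$. There is a probability measure $\nu$ on $\bT$ with $n$ atoms such that
\begin{equation}\label{eq4.2}
\int_{\bT}\zeta^k\,d\nu(\zeta)=[z^k]\frac1{1-B(z)},\qquad k\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
For $u\in\bT$ we have $uB'(u)/B(u)=\sum_j(1-|\alpha_j|^2)|u-\alpha_j|^{-2}>0$. Hence the equation $B=1$ has $n$ simple roots $u_1,\dots,u_n$, all on $\bT$, and the numbers $\lambda_j=1/(u_jB'(u_j))$ are positive. Since $B(0)=0$, we have $B(\infty)=\infty$, so $1/(1-B)$ vanishes at infinity. Its expansion in partial fractions is therefore
\[
\frac1{1-B(z)}=\sum_{j=1}^n\frac{\lambda_j}{1-\bar u_jz}.
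\]
The measure with masses $\lambda_j$ at the points $\bar u_j$ satisfies \eqref{eq4.2}. Putting $z=0$ shows that its total mass is $1$.
\end{proof}

\section{Proof of Theorem 2.2}

We keep the notation of the theorem. The main step is the following lemma.

\begin{lemma}\label{lem5.1}
Let $1\le i\le s$. Let $(y_j)_{j\in I}$ be a finite family of points of $\M$, and let $a_j>0$ for $j\in I$. Then there are Blaschke products $b_j$, $j\in I$, such that
\begin{equation}\label{eq5.1}
\sum_{j\in I}a_jf(y_j)\,[z^k]\big(z^{k_i}b_j(z)\big)=0,\qquad f\in V_k,\quad1\le k\le t,
\end{equation}
and
\begin{equation}\label{eq5.2}
\sum_{j\in I}\deg b_j\le\sum_{l=i}^{s-1}(k_{l+1}-k_l)\dim V_{k_l}.
\end{equation}
\end{lemma}

\begin{proof}
We use descending induction on $i$. For $i=s$ we have $k_s>t$, and we take $b_j=1$.

Let $i<s$. Consider the set of vectors $(c_j)\in\bC^I$ satisfying
\begin{equation}\label{eq5.3}
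|c_j|\le1\quad(j\in I),\qquad\sum_{j\in I}a_jf(y_j)c_j=0\quad(f\in V_{k_i}).
\end{equation}
This set is compact and convex, and it contains $0$. Let $(c_j)$ be an extreme point, and put $I'=\{j:|c_j|<1\}$. Then
\begin{equation}\label{eq5.4}
\#I'\le\dim V_{k_i}.
\end{equation}
Indeed, otherwise the linear equations in \eqref{eq5.3} would have a nonzero solution supported on $I'$. A small multiple of it could be both added to and subtracted from $(c_j)$, contrary to extremality.

Apply the induction hypothesis, with the index $i+1$, to the points $y_j$, $j\in I'$, and the positive numbers $a_j(1-|c_j|^2)$. Denote the resulting Blaschke products by $g_j$. Put $q=k_{i+1}-k_i$ and define
\[
b_j=c_j\quad(j\notin I'),\qquad b_j=\frac{c_j+z^qg_j}{1+\bar c_jz^qg_j}\quad(j\in I').
\]
These are Blaschke products of total degree $q\,\#I'+\sum_{j\in I'}\deg g_j$. Thus \eqref{eq5.2} follows from \eqref{eq5.4} and the induction hypothesis.

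By \eqref{eq2.4} we have $k_i+2q=2k_{i+1}-k_i>t$. Hence \eqref{eq4.1} gives
\begin{equation}\label{eq5.5}
z^{k_i}b_j=c_jz^{k_i}+(1-|c_j|^2)\,z^{k_{i+1}}g_j+O(z^{t+1}),\qquad j\in I',
\end{equation}
while $z^{k_i}b_j=c_jz^{k_i}$ for $j\notin I'$. Substitute these expressions into \eqref{eq5.1}. The terms $c_jz^{k_i}$ contribute only for $k=k_i$, and their contribution vanishes by \eqref{eq5.3}. The second terms in \eqref{eq5.5} contribute zero by the choice of the $g_j$. This proves \eqref{eq5.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2.2}]
Let $y_1,\dots,y_m$ and $w_1,\dots,w_m$ be the nodes and weights of the formula for $V_0$. Apply Lemma~\ref{lem5.1} with $i=1$ and $a_j=w_j$. Let $\nu_j$ be the measure that Lemma~\ref{lem4.1} assigns to $B_j=z^{k_1}b_j$. It has $k_1+\deg b_j$ atoms. Since $2k_1>t$, we have $1/(1-B_j)=1+B_j+O(z^{t+1})$, and so
\begin{equation}\label{eq5.6}
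\int_{\bT}\zeta^k\,d\nu_j(\zeta)=[z^k]\big(z^{k_1}b_j(z)\big),\qquad1\le k\le t .
\end{equation}
The functional
\[
\mathcal L(f)=\sum_{j=1}^mw_j\int_{\bT}f(\zeta y_j)\,d\nu_j(\zeta)
\]
is a formula with positive weights. By \eqref{eq5.2}, the number of its nodes does not exceed \eqref{eq2.5}.

On $V_0$ it agrees with the original formula. Let $f\in V_k$ with $1\le k\le t$. Then $\mathcal L(f)=0$ by \eqref{eq5.6} and \eqref{eq5.1}, and $\int f\,d\mu=0$ by the invariance of $\mu$. Negative $k$ follow by complex conjugation.
\end{proof}

\section{Proof of Corollary 2.1}

Regard $S^3$ as the unit sphere in $\bC^2$. The complexification of $\Pi_t(S^3)$ is the direct sum of the spaces $H_{p,q}$, $p+q\le t$, of harmonic polynomials of bidegree $(p,q)$ in $(z,\bar z)$, and $\dim H_{p,q}=p+q+1$. The Hopf map
\[
(z_1,z_2)\mapsto(2z_1\bar z_2,\ |z_1|^2-|z_2|^2)\in S^2\subset\bC\times\bR
\]
carries the invariant measure of $S^3$ to that of $S^2$. The products $z_j\bar z_k$ span the pullbacks of the affine functions on $S^2$.

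For $Q=S^3$ let $\bT$ act by scalar multiplication. Then \eqref{eq2.3} holds, where $V_k$ is the sum of the $H_{p,q}$ with $p-q=k$. The space $V_0$ is spanned by products of at most $\lfloor t/2\rfloor$ factors $z_j\bar z_k$. It is therefore the pullback of the complexified space $\Pi_{\lfloor t/2\rfloor}(S^2)$, and we may take $m=N(S^2,\lfloor t/2\rfloor)$. For $0\le k\le t$,
\[
\dim V_k=\sum_{k\le l\le t,\ l\equiv k\ (\mathrm{mod}\ 2)}(l+1)=\tfrac14(t^2-k^2)+O(t).
\]

For $Q=\bR P^3=S^3/\{\pm1\}$ let $\zeta$ act as multiplication by $\pm\zeta^{1/2}$. Now $V_k$ is the sum of the $H_{p,q}$ with $p-q=2k$ and $p+q\le2t$. We may take $m=N(S^2,t)$, and
\[
\dim V_k=\sum_{l=k}^t(2l+1)=t^2-k^2+O(t).
\]

In both cases $\dim V_k=\kappa(t^2-k^2)+O(t)$, with $\kappa=1/4$ or $\kappa=1$, and $m=O(t^2)$ by \eqref{eq1.3}. For $i\ge1$ put
\begin{equation}\label{eq6.1}
x_i=2^{1-i}x,\qquad u_i=\lfloor x_it\rfloor,\qquad k_i=t+1-u_i,
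\end{equation}
and let $s=O(\log t)$ be the first index with $u_s=0$. With $u_0=t+1$, the condition \eqref{eq2.4} reads $2u_i\le u_{i-1}$, which holds. For $1\le i<s$ we have
\begin{align*}
(k_{i+1}-k_i)\dim V_{k_i}
&=\big(\tfrac12x_it+O(1)\big)\big(\kappa(2x_i-x_i^2)t^2+O(t)\big)\\
&=\kappa\big(x_i^2-\tfrac12x_i^3\big)t^3+O(x_it^2+t).
\end{align*}
The numbers $x_i^2-\frac12x_i^3$ are positive, and their sum over all $i\ge1$ is $\gamma(x)$. Also $k_1m=(1-x)tm+O(t^2)$. Substituting into \eqref{eq2.5}, we obtain \eqref{eq2.6} and \eqref{eq2.7}. \qed

\section*{III. Planar formulas and designs on the two-dimensional sphere}

\section{Preliminaries: Local behavior of spherical polynomials}

In Sections 7 and 9 we write $\Pi_t=\Pi_t(S^2)$. We denote by $\theta$ the geodesic distance on $S^2$ and by $\|\cdot\|$ the norm of $L_1(S^2,\mu)$. A number $0<r<1$ is fixed, and
\[
n=t/r .
\]
Constants denoted by $C$ may change from line to line but do not depend on $t$ or on the polynomial. We write $D_r=\{\xi\in\bR^2:|\xi|\le r\}$ and $\widehat F(\xi)=\int F(u)e^{-\ii\xi\cdot u}\,du$. The \emph{spectrum} of a function of polynomial growth is the support of its Fourier transform.

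For $P\in\Pi_t$ define the maximal function
\[
P^*(y)=\max_{z\in S^2}|P(z)|\,(1+n\theta(y,z))^{-3}.
\]
The triangle inequality gives
\begin{equation}\label{eq7.1}
|P(z)|\le P^*(z)\le(1+n\theta(y,z))^3P^*(y).
\end{equation}
The following bounds are known, see \cite{Dai}. We include the short proof.

\begin{lemma}\label{lem7.1}
For $P\in\Pi_t$ and $y\in S^2$ we have
\begin{gather}
|\nabla P(y)|\le CnP^*(y),\qquad|\nabla^2P(y)|\le Cn^2P^*(y),\label{eq7.2}\\
\|P^*\|\le C\|P\|.\label{eq7.3}
\end{gather}
\end{lemma}

\begin{proof}
Let $T(s)$, $s\in\bR$, be the restriction of $P$ to a unit speed geodesic starting at $y$. It is a trigonometric polynomial of degree at most $t<n$, and $|T(s)|\le(1+n|s|)^3P^*(y)$. Let $\phi$ be a Schwartz function with $\widehat\phi=1$ on $[-1,1]$. Then $T$ equals its convolution with $n\phi(n\,\cdot)$. Differentiating this identity gives $|T^{(k)}(0)|\le Cn^kP^*(y)$ for $k=1,2$, which is \eqref{eq7.2}.

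Let $0<\delta\le1$. By \eqref{eq7.1} and \eqref{eq7.2}, the value $|P(z)|$ exceeds the mean of $|P|$ over the cap of radius $\delta/n$ about $z$ by at most $C\delta P^*(z)$. Divide by $(1+n\theta(y,z))^3$ and maximize over $z$. This gives
\[
P^*(y)\le C\delta^{-2}n^2\int_{S^2}\frac{|P(z)|\,d\mu(z)}{(1+n\theta(y,z))^3}+C\delta P^*(y).
\]
Fix $\delta$ with $C\delta\le1/2$ and integrate over $y$. Since $n^2\int(1+n\theta(y,z))^{-3}\,d\mu(y)\le C$, we obtain \eqref{eq7.3}.
\end{proof}

Let $\Phi:\bR^2\to S^2$ be the exponential map at some point. It is $1$-Lipschitz on the whole plane. On the disc $|x|\le2$ it is injective and its Jacobian is bounded below.

\begin{lemma}\label{lem7.2}
Let $t\to\infty$ along a sequence. Let $P_t\in\Pi_t$ and $|x_t|\le2$ satisfy $P_t^*(\Phi(x_t))\le1$. Then a subsequence of the functions
\[
F_t(u)=P_t(\Phi(x_t+u/n)),\qquad u\in\bR^2,
\]
converges locally uniformly, together with the first derivatives, to a function $F$ such that
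\begin{equation}\label{eq7.4}
|F(u)|\le(1+|u|)^3,\qquad\operatorname{supp}\widehat F\subset D_r .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq7.1} and \eqref{eq7.2}, we have $|F_t(u)|\le(1+|u|)^3$, and the first and second derivatives of $F_t$ are locally bounded uniformly in $t$. This gives the subsequence and the growth bound.

Fix $u\in\bR^2$ and a unit vector $v$. Let $\gamma_t(s)$ be the geodesic with the same initial point and velocity as the curve $s\mapsto\Phi(x_t+(u+sv)/n)$. For bounded $s$ the two curves are at distance $O(n^{-2})$. By \eqref{eq7.2} it follows that $P_t(\gamma_t(s))\to F(u+sv)$.

The speed of $\gamma_t$ is at most $1/n$. Hence $P_t\circ\gamma_t$ has spectrum in $[-r,r]$ and is bounded by $(1+|u|+|s|)^3$. So the limit $s\mapsto F(u+sv)$ has spectrum in $[-r,r]$.

Consequently $\int F(u-sv)\phi(s)\,ds=0$ for all $u$, whenever $\widehat\phi$ is smooth and compactly supported outside $[-r,r]$. This means that $\widehat\phi(\xi\cdot v)\widehat F(\xi)=0$. Thus the spectrum of $F$ lies in every strip $|\xi\cdot v|\le r$, and hence in $D_r$.
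\end{proof}

\section{Periodic formulas in the plane}

For a lattice $\Gamma\subset\bR^2$ let $|\Gamma|$ be its covolume, and let $\Gamma^*=\{\xi:\xi\cdot\Gamma\subset2\pi\bZ\}$. A \emph{periodic formula} consists of a lattice $\Gamma$, points $a_1,\dots,a_m$ distinct modulo $\Gamma$, and weights $\lambda_1,\dots,\lambda_m>0$. Its set of nodes is $X=\bigcup_j(a_j+\Gamma)$, and we put $\lambda(u)=\lambda_j$ for $u\in a_j+\Gamma$. Its \emph{density} is $m/|\Gamma|$.

We say that a function has a \emph{double zero} at a point if it vanishes there together with its gradient. A periodic formula is called \emph{$r$-regular} if the following two conditions hold.

(a) The sum $\sum_j\lambda_je^{\ii\xi\cdot a_j}$ equals $|\Gamma|$ for $\xi=0$ and vanishes for all other $\xi\in\Gamma^*\cap D_r$.

(b) For every $\eta\in\bR^2$, an exponential sum with frequencies in $(\eta+\Gamma^*)\cap D_r$ and with double zeros at $a_1,\dots,a_m$ is identically zero.

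\begin{lemma}\label{lem8.1}
If $0<r^2<25/28$, there is an $r$-regular periodic formula of density $\sqrt3/(7\pi^2)$.
\end{lemma}

\begin{proof}
We start from a triangular lattice and add one node of small weight for every seven lattice points. Put
\[
e_1=(1,0),\quad e_2=\big(-\tfrac12,\tfrac{\sqrt3}2\big),\quad e_3=\big(-\tfrac12,-\tfrac{\sqrt3}2\big),\quad h=\big(\tfrac5{14},\tfrac{\sqrt3}{14}\big),
\]
and let $J$ be the rotation by $\pi/2$. Consider the lattices $L=\bZ e_1+\bZ e_2$ and $H=\bZ e_1+\bZ h$. Since $7h=3e_1+e_2$, the lattice $L$ has index $7$ in $H$. The rotation by $2\pi/3$ takes $h$ to $2h-e_1$, so it preserves both lattices.

Define lattices $\Gamma\subset\Lambda$ by $\Gamma^*=H$ and $\Lambda^*=L$. Let $a_1,\dots,a_7$ represent $\Lambda/\Gamma$, and define $a_8$ by
\[
e_1\cdot a_8=e_2\cdot a_8=2\pi/3 .
\]
We have $|H|=\sqrt3/14$, and hence $8/|\Gamma|=8|H|/(4\pi^2)=\sqrt3/(7\pi^2)$.

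\emph{Step 1. A subset of $L$ lying in a disc of radius $r<1$ is either affinely independent or is the vertex set of a rhombus made of two unit triangles.}

All distances in such a set equal $1$ or $\sqrt3$. Hence no three of its points are collinear. If there are at least four points, then two of them, $p$ and $q$, are at distance $\sqrt3$.

A third point cannot be at distance $\sqrt3$ from both, because an equilateral triangle of side $\sqrt3$ does not fit in a disc of radius less than $1$. It cannot be at distances $1$ and $\sqrt3$ from them either, because the vectors of length $\sqrt3$ in $L$ generate a sublattice with no unit vectors. So it is one of the two points at distance $1$ from both $p$ and $q$.

\emph{Step 2. Double zeros at $a_1,\dots,a_7$.}

Let $F$ be an exponential sum with frequencies in $(\eta+H)\cap D_r$ and with double zeros at $a_1,\dots,a_7$. Translation by an element of $\Gamma$ multiplies $F$ by a constant, so $F$ has double zeros on all of $\Lambda$.

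Group the frequencies of $F$ by cosets of $L$. Distinct cosets give distinct characters of $\Lambda$, and these are linearly independent. Hence the coefficients $p_\xi$ in each coset satisfy
\[
\sum p_\xi=0,\qquad\sum p_\xi\,\xi=0 .
\]
By Step 1, a nonzero group consists of the four vertices of a rhombus, with coefficients that agree up to alternating signs. It is therefore a multiple of
\begin{equation}\label{eq8.1}
e^{\ii\beta\cdot x}s_k(x)s_l(x),\qquad s_k(x)=\sin(e_k\cdot x/2),\quad\{j,k,l\}=\{1,2,3\},
\end{equation}
where $\beta$ is the center of the rhombus. We call $j$ the type of the group. The ends $\beta\pm\frac{\sqrt3}2Je_j$ of the long diagonal lie in $D_r$. Thus $\beta$ belongs to the convex symmetric set
\[
K_j=\Big\{ue_j+vJe_j:\ u^2+\big(|v|+\tfrac{\sqrt3}2\big)^2\le r^2\Big\}.
\]

We claim that
\begin{equation}\label{eq8.2}
K_j\cap\tfrac12H\subset\{0\}.
\end{equation}
By symmetry we may take $j=1$. The points of $\frac12H$ are $(u,v)=(5p/28+q/2,\ \sqrt3\,p/28)$ with $p,q\in\bZ$. The quantity $u^2+(|v|+\sqrt3/2)^2$ is at least
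\[
1\ \text{ if }p=0,\ q\ne0;\qquad\frac{25+675}{784}=\frac{25}{28}\ \text{ if }|p|=1;\qquad\frac{768}{784}\ \text{ if }|p|\ge2 .
\]
Each of these numbers exceeds $r^2$, which proves \eqref{eq8.2}.

There are two consequences. First, $F$ has at most one group of each type. Indeed, the centers of two such groups would differ by a nonzero element of $H$, and half of this difference would lie in $K_j$.

Second, \emph{if $\eta=0$, then $F=0$}. In this case the center of a group of type $j$ lies in $H+e_j/2\subset\frac12H$. It must be $0$ by \eqref{eq8.2}, so $e_j/2\in H$. This is impossible, since $H/L$ has odd order.

\emph{Step 3. The eighth point.}

Suppose that $F$ also has a double zero at $a_8$. None of the functions $s_j$ vanishes at $a_8$, and by Step 2 we can write near this point
\[
\frac{F(x)}{s_1(x)s_2(x)s_3(x)}=\sum_{j=1}^3C_j\frac{e^{\ii\beta_j\cdot x}}{s_j(x)},\qquad|\beta_j\cdot Je_j|\le1-\frac{\sqrt3}2 .
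\]
Here we put $C_j=0$ and $\beta_j=0$ if the type $j$ is absent. Let $A_j$ be the value of the $j$-th term at $a_8$. For each $j$ we have $\cot(e_j\cdot a_8/2)=1/\sqrt3$. The double zero therefore means that
\begin{equation}\label{eq8.3}
\sum_jA_j=0,\qquad\sum_jA_j(\rho e_j-\ii\beta_j)=0,\qquad\rho=\frac1{2\sqrt3}.
\end{equation}

The points $e_j$ are affinely independent, so $\beta_j=b+Me_j$ for a real vector $b$ and a real $2\times2$ matrix $M$. Then \eqref{eq8.3} gives $(\rho I-\ii M)\sum_jA_je_j=0$. We have
\[
\det(\rho I-\ii M)=\rho^2-\det M-\ii\rho\operatorname{tr}M .
\]
If this determinant vanished, we would have $\operatorname{tr}M=0$ and $\det M=\rho^2$. Write $M=S+\sigma J$ with $S$ symmetric and traceless. Then $\det M=\sigma^2+\det S\le\sigma^2$. On the other hand, the identities $\sum_je_j=0$ and $\sum_je_je_j^{T}=\frac32I$ give $\sigma=\frac13\sum_j\beta_j\cdot Je_j$. So $|\sigma|\le1-\sqrt3/2<\rho$, a contradiction.

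Hence $\sum_jA_je_j=0$. Together with $\sum_jA_j=0$ this forces $A_1=A_2=A_3=0$, and $F=0$. Thus the points $a_1,\dots,a_8$ satisfy (b).

\emph{Step 4. The weights.}

Condition (b) survives small displacements of the points. Otherwise there would be a sequence of counterexamples with displacements tending to zero, with $\eta$ in a bounded fundamental domain of $H$, and with coefficient vectors of norm one. Since $D_r$ is closed, a limit would be a counterexample for the original points.

Let $\mathcal T$ be the space of real trigonometric polynomials with frequencies in $H\cap D_r$. Condition (a) says that $\sum_j\lambda_jF(a_j)$ equals $|\Gamma|$ times the mean value of $F$ for all $F\in\mathcal T$. This holds for $\lambda_1=\dots=\lambda_7=|\Gamma|/7$ and $\lambda_8=0$, because $L\cap D_r=\{0\}$.

At this point, the derivative of the functional $F\mapsto\sum_j\lambda_jF(a_j)$ with respect to $(\lambda_j,a_j)_{j\le7}$ maps onto the dual of $\mathcal T$. Indeed, a polynomial annihilating its range has double zeros at $a_1,\dots,a_7$, and so vanishes by Step 2. By the implicit function theorem, (a) can be satisfied with a small $\lambda_8>0$ after a small change of the first seven points and weights. The resulting formula is $r$-regular.
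\end{proof}

Fix $\psi\in C_c^\infty(\bR^2)$ with $\int\psi=1$, and put $\psi_R(u)=R^{-2}\psi(u/R)$ for $R\ge1$.

\begin{lemma}\label{lem8.2}
Consider an $r$-regular periodic formula. Let $F$ satisfy \eqref{eq7.4}, and let $b\in\bR^2$. Then the following hold.

{\rm(i)} With a constant independent of $F$, $b$ and $R$,
\begin{equation}\label{eq8.4}
\Big|\sum_{u\in X}\lambda(u)\,(\psi_RF)(u+b)-\int_{\bR^2}\psi_RF\,du\Big|\le\frac CR .
\end{equation}

{\rm(ii)} If $F$ has double zeros on $X+b$, then $F=0$.
\end{lemma}

\begin{proof}
(i) By the Poisson summation formula and (a), the left side of \eqref{eq8.4} is at most the sum of $|\widehat{\psi_RF}(\xi)|$ over $\xi\in\Gamma^*\setminus D_r$. Choose $\chi\in C_c^\infty(\bR^2)$ equal to $1$ near $D_r$, with support disjoint from $\Gamma^*\setminus D_r$. Then
\[
\widehat{\psi_RF}(\xi)=(2\pi)^{-2}\langle\widehat F,\varphi_\xi\rangle,\qquad\varphi_\xi(\eta)=\chi(\eta)\,\widehat\psi(R(\xi-\eta)).
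\]
The growth bound in \eqref{eq7.4} gives $|\langle\widehat F,\varphi_\xi\rangle|\le C\|\varphi_\xi\|_{C^6}$. On the support of $\chi$ we have $|\xi|\le C|\xi-\eta|$. Since $\widehat\psi$ is a Schwartz function, $\|\varphi_\xi\|_{C^6}\le CR^6(R|\xi|)^{-7}$. Summing over $\xi$ gives \eqref{eq8.4}.

(ii) We use only the polynomial growth and the spectrum of $F$, so we may assume $b=0$. The products of $F$ and of its first derivatives with the Dirac comb on $a_j+\Gamma$ vanish. Taking Fourier transforms gives the identities of distributions
\[
\sum_{\xi\in\Gamma^*}e^{\ii\xi\cdot a_j}\widehat F(\eta+\xi)=0,\qquad\sum_{\xi\in\Gamma^*}e^{\ii\xi\cdot a_j}(\eta+\xi)\,\widehat F(\eta+\xi)=0 .
\]
In view of the first identity, the factor $\eta+\xi$ in the second may be replaced by $\xi$.

Fix $\eta_0$, and let $\varphi$ be a test function supported in a sufficiently small neighborhood of $\eta_0$. The numbers $p_\xi=\langle\widehat F(\cdot+\xi),\varphi\rangle$ vanish unless $\eta_0+\xi\in D_r$. The two identities show that $\sum_\xi p_\xi e^{\ii(\eta_0+\xi)\cdot x}$ has double zeros at all the $a_j$. By (b), $p_0=0$. Thus $\widehat F$ vanishes near every point $\eta_0$.
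\end{proof}

\section{Proof of Theorems 2.3 and 2.1}

Fix $r$ with $0<r^2<25/28$, the periodic formula of Lemma~\ref{lem8.1}, and $\varepsilon>0$.

Divide $S^2$ into finitely many small spherical polygons and enlarge each of them slightly. This gives exponential maps $\Phi_\alpha$ and open Jordan measurable subsets $\Omega_\alpha$ of the unit disc such that the sets $\Phi_\alpha(\Omega_\alpha)$ cover $S^2$ and
\[
\sum_\alpha\operatorname{area}(\Omega_\alpha)\le4\pi(1+\varepsilon).
\]
A smooth partition of unity, multiplied by the Jacobians, gives functions $g_\alpha\in C_c^\infty(\Omega_\alpha)$, $g_\alpha\ge0$, with
\begin{equation}\label{eq9.1}
\int_{S^2}P\,d\mu=\sum_\alpha\int_{\bR^2}g_\alpha(x)P(\Phi_\alpha(x))\,dx .
\end{equation}

For every $\alpha$ and every $u\in X$ with $g_\alpha(u/n)>0$, take the node $\Phi_\alpha(u/n)$ with the weight $n^{-2}\lambda(u)g_\alpha(u/n)$. List these nodes and weights as $y_j$ and $w_j$, $1\le j\le N$. As $t\to\infty$,
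\begin{equation}\label{eq9.2}
N\le(1+\varepsilon+o(1))\,4\pi n^2\,\frac{\sqrt3}{7\pi^2}=(1+\varepsilon+o(1))\,\frac{4\sqrt3}{7\pi r^2}\,t^2 .
\end{equation}
Put $S_P(y)=|P(y)|+n^{-1}|\nabla P(y)|$.

\begin{lemma}\label{lem9.1}
There are constants $c,C>0$ and numbers $\varepsilon_t\to0$ such that, for all large $t$ and all $P\in\Pi_t$,
\begin{gather}
\sum_jw_jP^*(y_j)\le C\|P\|,\label{eq9.3}\\
\Big|\sum_jw_jP(y_j)-\int_{S^2}P\,d\mu\Big|\le\varepsilon_t\|P\|,\label{eq9.4}\\
\sum_jw_jS_P(y_j)\ge c\|P\|.\label{eq9.5}
\end{gather}
\end{lemma}

\begin{proof}
When working in a single chart we omit the index $\alpha$.

If $|x-u/n|\le1/n$, then $P^*(\Phi(u/n))\le8P^*(\Phi(x))$ by \eqref{eq7.1}. The discs of radius $1/n$ about the points $u/n$, $u\in X$, have bounded overlap, and $w_j\le Cn^{-2}$. Hence $\sum_jw_jP^*(y_j)\le C\|P^*\|$, and \eqref{eq9.3} follows from \eqref{eq7.3}.

To prove \eqref{eq9.4}, fix $R\ge1$. For $x\in\bR^2$ put
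\begin{gather*}
G_x(u)=\psi_R(u)\,g(x+u/n)\,P(\Phi(x+u/n)),\\
e(x)=\sum_{u\in X}\lambda(u)G_x(u-nx)-\int_{\bR^2}G_x(u)\,du .
\end{gather*}
Since $\int\psi_R=1$, we have
\[
\int_{\bR^2}e(x)\,dx=n^{-2}\sum_{u\in X}\lambda(u)g(u/n)P(\Phi(u/n))-\int_{\bR^2}g(x)P(\Phi(x))\,dx .
\]
By \eqref{eq9.1}, this is the contribution of the chart to the error in \eqref{eq9.4}. For large $t$ the function $e$ vanishes outside the disc $|x|\le2$. We claim that
\begin{equation}\label{eq9.6}
\limsup_{t\to\infty}\ \sup_{|x|\le2,\ P\ne0}\frac{|e(x)|}{P^*(\Phi(x))}\le\frac CR,
\end{equation}
with $C$ independent of $R$.

Take a sequence $(x_t,P_t)$ realizing the upper limit, normalized by $P_t^*(\Phi(x_t))=1$. Along a subsequence, $x_t\to x_0$, the points $-nx_t$ converge modulo $\Gamma$ to some $b$, and $F_t\to F$ as in Lemma~\ref{lem7.2}. Then $|e(x_t)|$ tends to $g(x_0)$ times the left side of \eqref{eq8.4}. This proves \eqref{eq9.6}.

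Integrating over $x$ and using \eqref{eq7.3}, we see that the error in \eqref{eq9.4} is at most $(C/R+o(1))\|P\|$. Since $R$ is arbitrary, \eqref{eq9.4} follows.

To prove \eqref{eq9.5}, choose $g_0>0$ so that the images of the compact sets $E_\alpha=\{g_\alpha\ge g_0\}$ cover $S^2$. We claim that for each $\delta>0$ there is $R$ such that
\begin{equation}\label{eq9.7}
|P(\Phi(x))|\le\delta P^*(\Phi(x))+R\sum_{u\in X,\ |u-nx|\le R}S_P(\Phi(u/n))
\end{equation}
for all $t\ge R$, all $P\in\Pi_t$ and all $x\in E$.

Otherwise there are counterexamples $(x_t,P_t)$ with $R\to\infty$ and $P_t^*(\Phi(x_t))=1$. For them $|F_t(0)|>\delta$, while the sum in \eqref{eq9.7} is less than $1/R$. Pass to a subsequence as above. The limit $F$ satisfies \eqref{eq7.4}, has double zeros on a translate of $X$, and has $|F(0)|\ge\delta$. This contradicts Lemma~\ref{lem8.2}(ii).

For fixed $R$ and large $t$, every point $u$ in \eqref{eq9.7} has $g(u/n)\ge g_0/2$. It therefore gives a node whose weight is at least a constant multiple of $n^{-2}$. A given $u$ occurs in \eqref{eq9.7} only for $x$ in a disc of radius $R/n$. Integrating \eqref{eq9.7} over $\Phi_\alpha(E_\alpha)$ and summing over $\alpha$, we obtain
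\[
\|P\|\le C\delta\|P^*\|+C_\delta\sum_jw_jS_P(y_j),
\]
where $C$ is independent of $\delta$. By \eqref{eq7.3}, a sufficiently small $\delta$ gives \eqref{eq9.5}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2.3}]
By \eqref{eq9.4} with $P=1$, we have $\sum_jw_j\le2$ for large $t$. For a number or a vector $v$ put
\[
\omega(v)=\frac v{|v|+c/8},\qquad\text{so that}\qquad|\omega(v)|\le1,\quad v\cdot\omega(v)\ge|v|-c/8 .
\]
Let $0<\tau<1$. For $P\in\Pi_t$ define new weights and nodes by
\[
w_j(P)=w_j\big(1+\tau\,\omega(P(y_j))\big),\qquad y_j(P)=\exp_{y_j}\Big(\frac\tau n\,\omega\big(n^{-1}\nabla P(y_j)\big)\Big).
\]
They depend continuously on $P$, and the new weights are positive. Taylor's formula, together with \eqref{eq7.1} and \eqref{eq7.2}, gives
\[
w_j(P)\,P(y_j(P))\ge w_j\Big(P(y_j)+\tau\big(S_P(y_j)-c/4\big)-C\tau^2P^*(y_j)\Big).
\]
If $\|P\|=1$, then summing over $j$ and using Lemma~\ref{lem9.1} we find
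\begin{equation}\label{eq9.8}
\sum_jw_j(P)\,P(y_j(P))-\int_{S^2}P\,d\mu\ge\tfrac12c\tau-C\tau^2-\varepsilon_t .
\end{equation}
Fix $\tau$ with $C\tau\le c/4$. The right side of \eqref{eq9.8} is then positive for all large $t$.

Define a continuous map $G:\Pi_t\to\Pi_t$ by
\[
\int_{S^2}G(P)\,f\,d\mu=\sum_jw_j(P)\,f(y_j(P))-\int_{S^2}f\,d\mu,\qquad f\in\Pi_t .
\]
Suppose that $G$ has no zero in the ball $\|P\|\le1$. By Brouwer's theorem, the map $P\mapsto-G(P)/\|G(P)\|$ has a fixed point $P$. For it $\|P\|=1$ and $\int G(P)P\,d\mu<0$, contrary to \eqref{eq9.8}.

Hence $G(P)=0$ for some $P$. The nodes $y_j(P)$ and the weights $w_j(P)$ then form a weighted $t$-design, whose size is bounded by \eqref{eq9.2}. Letting $\varepsilon\to0$ and $r^2\to25/28$, we obtain \eqref{eq2.8}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2.1}]
Take $x=1/7$ in Corollary~\ref{cor2.1}, so that $\gamma(x)=184/7203$. By \eqref{eq2.6} and Theorem~\ref{thm2.3},
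\[
\limsup_{t\to\infty}\frac{N(\bR P^3,t)}{t^3}\le\frac67\cdot\frac{16\sqrt3}{25\pi}+\frac{184}{7203}<0.302444+0.025545<0.328 .
\]
By \eqref{eq2.7}, the corresponding upper limit for $S^3$ is at most one quarter of this bound. This proves \eqref{eq2.1}. The inequality \eqref{eq2.2} follows, since $1/(3\cdot0.328)>1.016$.
\end{proof}

\section{Additional remarks}

We close with some comments on the scope of these results.

(i) The designs of Theorem~\ref{thm2.1} are very singular solutions of the system \eqref{eq1.1}. On $S^3$, at least $\dim\Pi_t(S^3)-4N>0.005\,t^3$ linearly independent polynomials of degree at most $t$ have double zeros at all the nodes. Such designs are out of reach of any argument that would also apply to all small perturbations of the measure. In our proof the topological argument is used only on $S^2$, where the number of nodes is above the parameter count. The passage below the count is made by the exact construction of Section~5.

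(ii) Any improvement of Theorem~\ref{thm2.3} improves Theorem~\ref{thm2.1}. The value $1/3$ predicted for $S^2$ by the parameter count would give, through Corollary~\ref{cor2.1}, an efficiency above $1.07$ in dimension three. In the other direction, the bound $N(Q,t)\ge\dim\Pi_{\lfloor t/2\rfloor}(Q)$ shows that the upper limit of the efficiency is at most $2$.

(iii) Theorem~\ref{thm2.2} already improves on product formulas without the analysis of Part~III. Let $\bT$ rotate $S^2$ about an axis. Gauss quadrature gives $m=\lfloor t/2\rfloor+1$, and $\dim V_k=t+1-k$. The choice \eqref{eq6.1} gives $\big(\frac12(1-x)+\frac23x^2\big)t^2+O(t)$ nodes, which is $\frac{13}{32}t^2+O(t)$ for $x=3/8$. This construction requires only extreme points of the convex sets \eqref{eq5.3} and roots of polynomials in one variable.

(iv) Our results do not settle the corresponding questions for equal weights, in particular the Hardin--Sloane conjecture. It would be interesting to know whether ordinary $t$-designs on $S^3$ can have fewer than $(1/9-\delta)t^3$ points, for some $\delta>0$ and all large $t$.

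\end{document}
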